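\documentclass[12pt]{amsart}
\usepackage[letterpaper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[A P\'olya--Szeg\H{o} inequality without convexity]
{A dimension free P\'olya--Szeg\H{o} inequality for nonconvex nonlocal energies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all dimensions $N\ge1$ and exponents $p\ge1$ for which Schwarz
symmetrization increases the Bourgain--Nguyen energy by at most a bounded
factor. This happens exactly when $p>1$ or $N=1$. For $p>1$ and $N\ge2$ the
best factor is $p/(1-2^{1-p})$, to within absolute constants. For $p=1$ and
$N\ge2$, symmetrization can turn finite energy into infinite energy. The
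upper bounds hold for every monotone interaction, and so give a version of the
Almgren--Lieb inequality which needs no convexity.
\end{abstract}

\maketitle

\section{Introduction. A question about symmetrization.}

For $p\ge1$, $\delta>0$ and a measurable function $u$ on $\R^N$, let
\[
I_\delta(u)=\iint_{\{|u(x)-u(y)|>\delta\}}\frac{\delta^p}{|x-y|^{N+p}}\,dx\,dy ,
\]
and let $u^*$ denote the symmetric decreasing rearrangement of $u$. This paper
is about the following question.

\bigskip
\noindent\textbf{\textit{For which $N$ and $p$ is there a constant $C$ such that
\begin{equation}\label{eq:PS}
I_\delta(u^*)\le C\,I_\delta(u)
\end{equation}
for every $\delta>0$ and every $u\ge0$ which vanishes at infinity? When there
is one, how does it depend on $N$ and $p$?}}
\bigskip

The functional $I_\delta$ approximates a multiple of $\int|\nabla u|^p$ as
$\delta\to0$, so \eqref{eq:PS} is a nonlocal form of the P\'olya--Szeg\H{o}
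inequality. Nguyen and Squassina \cite[Open problem 2.2]{NS} asked whether it
holds with $C=1$, and Li \cite{Li} has recently shown that it does not. That
failure leaves open whether symmetrization can be used for $I_\delta$ at all,
and even whether it preserves finiteness of the energy. As far as we know,
\eqref{eq:PS} has not been proved for any $N$ and $p$.

We will show that \eqref{eq:PS} holds for every $p>1$, with a constant which
does not depend on the dimension. We will also find the order of the best
constant for $N\ge2$, both as $p\to1$ and as $p\to\infty$. At the endpoint
$p=1$, which corresponds to the total variation, \eqref{eq:PS} is true on the
line and false in every higher dimension.

\section{Notation, the results, and some earlier work}

We write $|A|$ for Lebesgue measure, $A^c$ for $\R^N\setminus A$, $B_r$ for the
open ball of radius $r$ centred at the origin, and $\omega$ for the surface
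measure of $S^{N-1}$ (so $\omega=2$ when $N=1$). We set
\[
K(z)=|z|^{-N-p},\qquad J(A,Y)=\int_A\int_Y K(x-y)\,dy\,dx .
\]

\begin{defn}
A function $u:\R^N\to[0,\infty)$ \textit{vanishes at infinity} if it is
measurable and $|\{u>t\}|<\infty$ for every $t>0$. In that case
\[
u^*(x)=\inf\{t\ge0:\ |\{u>t\}|\le|B_{|x|}|\}.
\]
We let $C(N,p)\in[1,\infty]$ be the least constant for which \eqref{eq:PS}
holds for all such $u$. Replacing $u$ by $u/\delta$ shows that it does not
depend on $\delta$.
\end{defn}

\begin{thm}\label{thm:main}
Let $N\ge1$ and $p\ge1$. Then $C(N,p)<\infty$ if and only if $p>1$ or $N=1$.
More precisely:

(i) If $p>1$, then $C(N,p)\le 18p/(1-2^{1-p})$ for every $N$.

(ii) If $p>1$ and $N\ge2$, then
\[
C(N,p)\ge\frac{\max\{1/2,\,p-1\}}{1-2^{1-p}}\ge\frac13\cdot\frac{p}{1-2^{1-p}}\,.
\]

(iii) If $p=1$ and $N\ge2$, then for each $\delta>0$ there is a compactly
supported $u\ge0$ with $I_\delta(u)<\infty$ and $I_\delta(u^*)=\infty$.

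(iv) $C(1,1)\le58$.
\end{thm}

We do not determine the exact value of $C(N,p)$ when it is finite. The upper
bounds (i) and (iv) are special cases of a more general statement.

\begin{defn}
A \textit{monotone interaction} is a symmetric Borel function
$F:[0,\infty)^2\to[0,\infty]$ such that $F(a,a)=0$ for all $a$, and
$F(a,b)\le F(a',b')$ whenever $b'\le b\le a\le a'$.
\end{defn}

\begin{thm}\label{thm:general}
Let $F$ be a monotone interaction and let $u$ vanish at infinity. Then
\begin{equation}\label{eq:general}
\iint\frac{F(u^*(x),u^*(y))}{|x-y|^{N+p}}\,dx\,dy
\le C\iint\frac{F(u(x),u(y))}{|x-y|^{N+p}}\,dx\,dy,
\end{equation}
where $C=18p/(1-2^{1-p})$ if $p>1$, and $C=58$ if $N=p=1$.
\end{thm}

Here is how these results relate to what is known. Almgren and Lieb \cite{AL}
proved \eqref{eq:general} with $C=1$ when $F(a,b)$ is a convex function of
$a-b$. The condition behind their theorem is that $-F$ be supermodular; see
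also Burchard and Hajaiej \cite{BH}. The indicator function of
$\{|a-b|>\delta\}$ violates this condition. Accordingly, a single polarization
can increase $I_\delta$ \cite{NS}, and so can the full symmetrization, as Li
\cite{Li} showed by means of nested balls with alternating centres.

The functional $I_\delta$ appears in estimates for the topological degree
\cite{BBN} and in the characterizations of Sobolev spaces by Nguyen \cite{Ng06}
and by Bourgain and Nguyen \cite{BoN}. Brezis and Nguyen \cite{BrN}, motivated
by image processing, studied the interactions $\Phi(|a-b|/\delta)$ with $\Phi$
bounded and nondecreasing, and $p=1$. All of these are monotone interactions.
Nguyen \cite{Ng07} discovered that staircases have smaller energy than the
smooth functions which they approximate. Antonucci, Gobbino, Migliorini and
Picenni \cite{AGMP} proved that the $\Gamma$-limit of $I_\delta$ is its pointwise
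limit on smooth functions multiplied by
\[
k_p=\int_1^2t^{-p}\,dt .
\]
This number equals $(1-2^{1-p})/(p-1)$ when $p>1$.

Our proof of the upper bound has the following outline.

$\bullet$ We compare $u$ and $u^*$ through partitions of $\R^N$ into three sets,
on which $u$ is large, intermediate and small. For one such partition, Riesz's
inequality loses nothing.

$\bullet$ A pair of points may be separated by many of these partitions. When
$p>1$, a midpoint argument controls this multiple counting
(Lemma \ref{lem:shells}).

$\bullet$ Two monotonicity properties of concentric balls (Lemma \ref{lem:balls})
let us recover the whole energy of $u^*$ from suitably chosen partitions. They
are the reason that neither the dimension nor a change of $\delta$ enters
the result.

\section{Some facts about concentric balls}

For $0<r\le R\le\infty$ with $r<\infty$, and any unit vector $e$, put
\[
\varphi(r,R)=\int_{B_R^c}K(re-y)\,dy,\qquad
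j(r,R)=J(B_r,B_R^c)=\omega\int_0^r\varphi(t,R)\,t^{N-1}dt .
\]
Both vanish when $R=\infty$. In the range $r<R<\infty$ the function $j$ is
finite, continuously differentiable, strictly increasing in $r$ and strictly
decreasing in $R$. Its derivative
$\partial_1j(r,R)=\omega r^{N-1}\varphi(r,R)$ also decreases in $R$.

The set $B_R^c$ contains a half space at distance $R-r$ from $re$, and it misses
the ball of radius $R-r$ about $re$. Hence, for $r<R<\infty$,
\begin{equation}\label{eq:flat}
\kappa\le(R-r)^p\varphi(r,R)\le\frac\omega p,
\qquad\text{where }\kappa=\int_{\{y_1>1\}}K(y)\,dy .
\end{equation}
Rescaling by $R-r$ and using dominated convergence, we also get
\begin{equation}\label{eq:flatlimit}
(R-r)^p\varphi(r,R)\to\kappa\qquad\text{as }r/R\to1 .
\end{equation}
Since $p\ge1$, it follows from \eqref{eq:flat} that $j(r,r)=\infty$, and that
\begin{equation}\label{eq:blowup}
j(r,R)\to\infty\quad\text{when $r$ and $R$ tend to a common limit in }(0,\infty).
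\end{equation}

\begin{lem}\label{lem:balls}
Let $0<r<R<\infty$.

(i) For $0<\lambda\le1$,
\begin{equation}\label{eq:shrink}
j(\lambda r,R)\ge\lambda^N\Big(1+\frac{(1-\lambda)r}{R-r}\Big)^{-p}j(r,R).
\end{equation}
Consequently
\begin{equation}\label{eq:deriv}
\partial_1j(r,R)\le\Big(\frac Nr+\frac p{R-r}\Big)j(r,R).
\end{equation}

(ii) For each fixed $\gamma>0$ the function $r\mapsto j(r,\sqrt{r^2+\gamma})$ is
nondecreasing.
\end{lem}

\begin{proof}
(i) Let $0<t\le r$ and $q=(R-\lambda t)/(R-t)\ge1$. The homothety with centre
$Re$ and ratio $q$ sends $te$ to $\lambda te$, and it sends $B_R$ to a ball
containing $B_R$. Therefore $\varphi(\lambda t,R)\ge q^{-p}\varphi(t,R)$. Now
\eqref{eq:shrink} follows from
\[
q\le1+\frac{(1-\lambda)r}{R-r}\qquad\text{and}\qquad
j(\lambda r,R)=\lambda^N\omega\int_0^r\varphi(\lambda t,R)\,t^{N-1}dt .
\]
The two sides of \eqref{eq:shrink} agree at $\lambda=1$. Comparing their
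derivatives there gives \eqref{eq:deriv}.

(ii) Write $x=h+s\theta$ and $y=h+t\theta$, where $\theta\in S^{N-1}$,
$h\in\theta^\perp$ and $s<t$. Then $dx\,dy=(t-s)^{N-1}ds\,dt\,dh\,d\theta$.
(If $N=1$, there is only the point $h=0$.) For $|h|<r$ let
$a=\sqrt{r^2-|h|^2}$ and $c=\sqrt{a^2+\gamma}$. We obtain
\begin{align*}
j(r,\sqrt{r^2+\gamma})
&=\omega\int_{|h|<r}\int_{-a}^a\int_c^\infty(t-s)^{-1-p}\,dt\,ds\,dh\\
&=\frac\omega p\int_{|h|<r}\int_{c-a}^{c+a}\tau^{-p}\,d\tau\,dh .
\end{align*}
As $r$ increases, the range of $h$ grows, $c+a$ increases, and
$c-a=\gamma/(c+a)$ decreases.
\end{proof}

\section{Partitions into three sets}

Two sets $A\subset U$ divide $\R^N$ into $A$, the ``shell'' $U\setminus A$, and
$U^c$. Our first lemma is the standard fact that the interaction across a shell
is least for concentric balls.

\begin{lem}\label{lem:riesz}
If $A\subset U$, $|A|=|B_r|$ and $|U|=|B_R|<\infty$, then $J(A,U^c)\ge j(r,R)$.
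\end{lem}

\begin{proof}
We have $K=(N+p)\int_0^\infty\chi_{B_t}\,t^{-N-p-1}dt$, and for each $t$,
\[
\int_A\int_{U^c}\chi_{B_t}(x-y)\,dy\,dx=|A||B_t|-\int_A\int_U\chi_{B_t}(x-y)\,dy\,dx .
\]
By Riesz's rearrangement inequality \cite[Theorem 3.7]{LL}, the last integral
does not decrease when $A$ and $U$ are replaced by $B_r$ and $B_R$.
\end{proof}

The second lemma deals with many disjoint shells at once.

\begin{lem}\label{lem:shells}
Let $p>1$, and suppose that
$A_1\subset U_1\subset A_2\subset U_2\subset\dots\subset A_m\subset U_m$ up to
null sets. Then
\[
(1-2^{1-p})\sum_{i=1}^mJ(A_i,U_i^c)\le\iint_{\bigcup_iA_i\times U_i^c}K(x-y)\,dx\,dy .
\]
\end{lem}

\begin{proof}
We may assume that the inclusions are exact and that the right side, which we
call $X$, is finite. Let $n(x,y)$ be the number of indices $i$ with $x\in A_i$
and $y\notin U_i$. The sum on the left is
\[
V=\iint n(x,y)K(x-y)\,dx\,dy\le mX<\infty .
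\]
Let $z=(x+y)/2$, and consider an index $i$ counted by $n(x,y)$. If $z\in A_i$ it
is counted by $n(z,y)$, and if $z\notin U_i$ it is counted by $n(x,z)$. The
remaining possibility, $z\in U_i\setminus A_i$, occurs for at most one $i$. Thus
\[
n(x,y)\le n(x,z)+n(z,y)+\min\{n(x,y),1\}.
\]
Multiply by $K(x-y)$ and integrate. For fixed $x$ we have $dy=2^Ndz$ and
$K(x-y)=2^{-N-p}K(x-z)$. So the first term on the right contributes $2^{-p}V$,
and in the same way so does the second. Hence $V\le2^{1-p}V+X$.
\end{proof}

\begin{rem}
Subdividing segments is a familiar device for these functionals, going back to
\cite{BoN}. The proof just given is closest to the dyadic iteration of
truncated differences which Dai, Yang, Yuan and Zhao \cite{DYYZ} use to prove
Poincar\'e inequalities, and for which they in turn credit R.~L.~Frank.
\end{rem}

\section{\label{sec:reduction}A reduction to a function of one variable}

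\begin{defn}
A \textit{separation} is a Borel relation $\succ$ on $[0,\infty)$ such that
$a\succ b$ implies $a>b$, and $a'\ge a\succ b\ge b'$ implies $a'\succ b'$. Its
energy is
\[
E(u)=\iint_{\{u(x)\succ u(y)\}}K(x-y)\,dx\,dy .
\]
\end{defn}

If $F$ is a monotone interaction and $t>0$, then the condition ``$a>b$ and
$F(a,b)>t$'' defines a separation, with energy $E_t$, say. The integral on the
right of \eqref{eq:general} equals $2\int_0^\infty E_t(u)\,dt$. So
Theorem \ref{thm:general} will follow once we prove that
\begin{equation}\label{eq:goal}
E(u^*)\le C\,E(u)
\end{equation}
for every separation. For the rest of this section we fix a separation and a
function $u$ which vanishes at infinity and satisfies $E(u)<\infty$.

\subsection{An inner set and an outer set for each radius}
Let $a(r)$ be the value of $u^*$ on the sphere $|x|=r$. Define the set $U(r)$ and
the radius $R(r)\in[r,\infty]$ by
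\[
U(r)=\{y:\ a(r)\succ u(y)\}^c,\qquad|B_{R(r)}|=|U(r)| .
\]
The set $U(r)$ is of the form $\{u>t\}$ or $\{u\ge t\}$. Hence the corresponding
set for $u^*$ is the open or closed ball of radius $R(r)$ about the origin. The
function $R$ is nondecreasing, so
\[
\mathcal I=\{r>0:\ R(r)<\infty\}
\]
is empty or is an interval with left endpoint $0$. We have the formula
\begin{equation}\label{eq:Estar}
E(u^*)=\int_{\mathcal I}\partial_1j(r,R(r))\,dr .
\end{equation}
We may therefore assume that $\mathcal I$ is not empty.

For $r\in\mathcal I$ we have $a(r)>0$, and so
$|\{u>a(r)\}|\le|B_r|\le|\{u\ge a(r)\}|<\infty$. Let
\[
A(r)=\{u>a(r)\}\cup\big(\{u=a(r)\}\cap B_\tau\big),
\]
where $\tau\in[0,\infty]$ is the least number for which $|A(r)|=|B_r|$. The sets
$A(r)$ increase with $r$, they satisfy $A(r)\subset U(r)$, and
\begin{equation}\label{eq:sep}
u(x)\succ u(y)\qquad\text{whenever }x\in A(r)\text{ and }y\notin U(r).
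\end{equation}
We also claim that, for $r,r'\in\mathcal I$,
\begin{equation}\label{eq:nest}
R(r)\le r'\quad\text{implies}\quad U(r)\subset A(r')\text{ up to a null set}.
\end{equation}
Indeed, if $a(r)\succ a(r')$ then $U(r)\subset\{u>a(r')\}\subset A(r')$.
Otherwise $U(r)\supset\{u\ge a(r')\}\supset A(r')$, and the claim follows by
comparing measures.

For $r\in\mathcal I$ we now put
\[
b(r)=R(r)-r,\qquad T(r)=j(r,R(r)).
\]
Lemma \ref{lem:riesz} and \eqref{eq:sep} give
\begin{equation}\label{eq:TE}
T(r)\le J(A(r),U(r)^c)\le E(u)<\infty .
\end{equation}
In particular $b(r)>0$.

\subsection{Windows}
Fix $r_0\in\mathcal I$. For as long as $r_k\in\mathcal I$, define
\[
r_{k+1}=R(r_k),\qquad W_k=[r_k,r_{k+1})\cap\mathcal I .
\]
We call the sets $W_k$ \textit{windows}. They cover
$\mathcal I\cap[r_0,\infty)$. This is clear if the construction stops. If it
does not, then $r_k\to\infty$, since otherwise \eqref{eq:blowup} would give
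$T(r_k)\to\infty$, contrary to \eqref{eq:TE}. By the monotonicity of $R$,
\begin{equation}\label{eq:window}
r_{k+1}\le R(r)\le r_{k+2}\qquad\text{for }r\in W_k,
\end{equation}
the second inequality being valid whenever $r_{k+2}$ is defined.

\section{Thick shells, thin shells, and the upper bound for $p>1$}

Let $p>1$, and keep the notation of Section \ref{sec:reduction}. Call
$r\in\mathcal I$ \textit{thick} if $Nb(r)\ge pr$, and \textit{thin} otherwise. We
estimate the two corresponding parts of the integral \eqref{eq:Estar}
separately.

\begin{lem}\label{lem:thick}
The thick radii contribute at most $6E(u)$ to \eqref{eq:Estar}.
\end{lem}

\begin{proof}
Let $\lambda=2^{-1/N}$, so that $1-\lambda\le(\log2)/N$. If $r$ is thick, then
\eqref{eq:shrink} gives
\[
j(\lambda r,R(r))\ge\frac12\exp\Big(-\frac{pr\log2}{Nb(r)}\Big)T(r)\ge\frac14T(r).
\]
The function
\[
G(r)=\int_{A(r)}\int_{\{y:\,u(x)\succ u(y)\}}K(x-y)\,dy\,dx
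\]
is nondecreasing on $\mathcal I$ and bounded by $E(u)$. The set
$A(r)\setminus A(\lambda r)$ lies in $U(r)$ and has measure
$|B_r|/2=|B_{\lambda r}|$. By Lemma \ref{lem:riesz} and \eqref{eq:sep},
\[
\tfrac14T(r)\le J\big(A(r)\setminus A(\lambda r),U(r)^c\big)\le G(r)-G(\lambda r)
\]
for every thick $r$. For these $r$ we also have
$\partial_1j(r,R(r))\le2NT(r)/r$, by \eqref{eq:deriv}. So their contribution is
at most
\[
8N\int_{\mathcal I}\big(G(r)-G(\lambda r)\big)\frac{dr}r .
\]
Over any $[s,t]\subset\mathcal I$ this integral equals
$\int_{\lambda t}^tG\,dr/r-\int_{\lambda s}^sG\,dr/r$, which is at most
$E(u)(\log2)/N$. Finally, $8\log2<6$.
\end{proof}

\begin{lem}\label{lem:thin}
Let $M_k=\sup_{W_k}T$. The thin radii in $W_k$ contribute at most $6pM_k$ to
\eqref{eq:Estar}.
\end{lem}

\begin{proof}
Write $P=r_{k+1}$. We have $j(r_k,P)=T(r_k)\le M_k<\infty$, so by
\eqref{eq:blowup} there is $\rho\in[r_k,P)$ with $j(\rho,P)=M_k$. Since
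$R(r)\ge P$ on $W_k$, the radii $r<\rho$ in $W_k$ contribute at most
\[
\int_0^\rho\partial_1j(r,P)\,dr=M_k .
\]

Now let $r\in W_k$ with $r\ge\rho$, and put $\gamma=P^2-\rho^2$. By
Lemma \ref{lem:balls}(ii),
\[
j(r,R(r))\le M_k=j(\rho,\sqrt{\rho^2+\gamma})\le j(r,\sqrt{r^2+\gamma}).
\]
Therefore $R(r)\ge\sqrt{r^2+\gamma}$, and
\[
b(r)\ge\frac{\gamma}{\sqrt{r^2+\gamma}+r}\ge\frac{(P-\rho)(P+\rho)}{(1+\sqrt2)P}
\ge\frac{P-\rho}{1+\sqrt2}\,.
\]
If $r$ is also thin, then \eqref{eq:deriv} gives
\[
\partial_1j(r,R(r))\le\frac{2p\,T(r)}{b(r)}\le\frac{2(1+\sqrt2)\,pM_k}{P-\rho}\,.
\]
These radii lie in $[\rho,P)$, so they contribute at most $5pM_k$. The total is
at most $(1+5p)M_k$.
\end{proof}

\noindent\textit{Proof of Theorem \ref{thm:general} for $p>1$, and of
Theorem \ref{thm:main}(i).}
Take finitely many indices $k_1<\dots<k_m$ of the same parity, and any radii
$\rho_i\in W_{k_i}$. By \eqref{eq:window} we have $R(\rho_i)\le\rho_{i+1}$. So, by
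\eqref{eq:nest}, Lemma \ref{lem:shells} applies to the sets $A_i=A(\rho_i)$ and
$U_i=U(\rho_i)$. Together with \eqref{eq:TE} and \eqref{eq:sep}, it gives
\[
(1-2^{1-p})\sum_iT(\rho_i)\le E(u).
\]
Taking suprema and adding the two parities, we obtain
$\sum_kM_k\le2E(u)/(1-2^{1-p})$. This bound does not depend on $r_0$. We apply
Lemmas \ref{lem:thick} and \ref{lem:thin} and let $r_0\to0$, to conclude that
\[
E(u^*)\le\Big(6+\frac{12p}{1-2^{1-p}}\Big)E(u)\le\frac{18p}{1-2^{1-p}}\,E(u).
\]
This is \eqref{eq:goal}. \qed

\section{How much can be lost. Three examples built from staircases.}

In this section $N\ge2$ and $p\ge1$ are fixed, $\delta=1$, and $a\succ b$ means
$a>b+1$. Thus $I_1=2E$.

\subsection{The energy of a steep staircase}
Fix positive numbers $\sigma$, $\alpha$ and $\beta$. For a large integer $n$ let
$\varepsilon=n^{-2}$. Let $V=V_n(\sigma,\alpha,\beta)$ be the radial nonincreasing
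function with values $0,1,\dots,2n+1$ such that $\{V\ge1\}=B_\sigma$ and, for
$1\le k\le2n$,
\[
|\{V=k\}|=\begin{cases}\alpha\varepsilon,&k\text{ odd},\\
\beta\varepsilon,&k\text{ even}.\end{cases}
\]
We call these $2n$ sets the \textit{layers} of $V$, and we call the ball
$\{V=2n+1\}$ its \textit{core}. Put $c=\kappa\omega^p$ and
\[
H(\alpha,\beta)=\int_\alpha^{\alpha+\beta}t^{-p}\,dt+\int_\beta^{\alpha+\beta}t^{-p}\,dt .
\]
Note that $H(1,1)=2k_p$.

\begin{lem}\label{lem:stair}
As $n\to\infty$,
\[
E\big(V_n(\sigma,\alpha,\beta)\big)
=(c+o(1))\,\sigma^{(N-1)p}H(\alpha,\beta)\,n\varepsilon^{1-p}.
\]
\end{lem}

\begin{proof}
The layers have total volume $O(1/n)$, so their radii tend uniformly to $\sigma$.
Let $S=\omega\sigma^{N-1}$. Uniformly in $k$, the thickness $d_k$ of the $k$th
layer is $(1+o(1))\alpha\varepsilon/S$ or $(1+o(1))\beta\varepsilon/S$,
according to the parity of $k$. We have
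\[
E(V)=\sum_{k=2}^{2n+1}J\big(\{V=k\},\{V\ge k-1\}^c\big).
\]
By \eqref{eq:flatlimit}, for $2\le k\le2n$ the $k$th term is
$(1+o(1))\kappa S\int_{d_{k-1}}^{d_{k-1}+d_k}t^{-p}dt$, again uniformly in $k$.
These terms add up to $(1+o(1))\kappa S^pH(\alpha,\beta)\,n\varepsilon^{1-p}$. By
\eqref{eq:flat}, the last term is at most a constant multiple of
$\int_{d_{2n}}^\sigma t^{-p}dt$. This is $O(\varepsilon^{1-p}\log n)$, and so is
negligible.
\end{proof}

\subsection{\label{sub:two}Storing volume in a second, small staircase}
Let $\sigma<1$ and $|x_0|=3$, and define
\begin{equation}\label{eq:two}
u(x)=V_n(1,1,1)(x)+V_n(\sigma,\alpha,\beta)(x-x_0).
\end{equation}
The summands are nonnegative and have disjoint supports. So if $u(x)>u(y)+1$,
the same inequality holds for one of them. Thus $E(u)$ is at most the sum of
their energies. Adding the volumes of their level sets, we see that
\[
u^*=V_n\big((1+\sigma^N)^{1/N},1+\alpha,1+\beta\big).
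\]
Lemma \ref{lem:stair} now gives
\begin{equation}\label{eq:ratio}
\liminf_{n\to\infty}\frac{E(u^*)}{E(u)}
\ge\frac{H(1+\alpha,1+\beta)}{2k_p+\sigma^{(N-1)p}H(\alpha,\beta)}\,.
\end{equation}
First let $\sigma\to0$, using $N\ge2$, and then let $\alpha\to0$ and
$\beta\to\infty$. The result is
\begin{equation}\label{eq:low1}
C(N,p)\ge\frac1{2k_p}\int_1^\infty t^{-p}\,dt .
\end{equation}
The right side equals $\frac12(1-2^{1-p})^{-1}$ if $p>1$, and it is infinite if
$p=1$.

\subsection{A staircase whose rearrangement has no steps}
Choose a continuous function $g:S^{N-1}\to[0,1]$ which is uniformly distributed
on $[0,1]$ with respect to normalized surface measure. For instance, let
$g(\theta)$ be the normalized measure of $\{\theta':\theta_1'\le\theta_1\}$. Fix
$h\in(0,1)$, let $V=V_n(1,1,1)$, and set
\[
u(x)=\begin{cases}
0,&V(x)=0,\\
h\big(V(x)-1+g(x/|x|)\big),&1\le V(x)\le2n,\\
2nh,&V(x)=2n+1 .
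\end{cases}
\]

Suppose that $u(x)>u(y)+1$ but $V(x)\le V(y)+1$. Then $x$ and $y$ lie in adjacent
layers, and $g(x/|x|)-g(y/|y|)>1/h-1$. For large $n$ the layers lie in
$B_1\setminus B_{1/2}$. So the uniform continuity of $g$ forces $|x-y|\ge\eta$,
for some $\eta>0$ independent of $n$. Such pairs contribute $O(1)$ to $E(u)$, and
therefore
\[
E(u)\le E(V)+O(1)=(c+o(1))\,2k_p\,n\varepsilon^{1-p}.
\]

On the other hand, $|\{u>hs\}|=|B_1|-s\varepsilon$ for all $0\le s<2n$. Consider
the points $x$ with $1<u^*(x)<2nh$. They form a set of measure
$(2n-1/h)\varepsilon$. For each of them, $\{u^*\ge u^*(x)-1\}$ is a ball of volume
$|B_{|x|}|+\varepsilon/h$, and hence of radius
$|x|+(1+o(1))\varepsilon/(h\omega)$. By \eqref{eq:flatlimit},
\[
E(u^*)\ge(\kappa+o(1))\,2n\varepsilon\Big(\frac{h\omega}\varepsilon\Big)^p
=(c+o(1))\,2h^p\,n\varepsilon^{1-p}.
\]
Letting $n\to\infty$ and then $h\to1$, we obtain
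\begin{equation}\label{eq:low2}
C(N,p)\ge1/k_p .
\end{equation}
Theorem \ref{thm:main}(ii) follows from \eqref{eq:low1} and \eqref{eq:low2}.

\subsection{A tower with finite energy}
We now prove Theorem \ref{thm:main}(iii). Let $p=1$ and let $m$ be a positive
integer. Choose $\sigma$, $\alpha$ and $\beta$ so that the right side of
\eqref{eq:ratio} exceeds $m2^m$. The functions \eqref{eq:two} are supported in
$B_4$, and their energies are finite. These energies tend to $\infty$ with $n$,
because the pairs of points in $B_2$ alone contribute $E(V_n(1,1,1))-O(1)$.
Replacing $u(x)$ by $u(x/t)$ multiplies both $E(u)$ and $E(u^*)$ by $t^{N-1}$.

It follows that there is an integer valued function $u_m\ge0$, supported in any
prescribed ball $Q_m$, such that
\[
E(u_m)=2^{-m},\qquad E(u_m^*)\ge m .
\]
It equals its maximum $L_m$ on some ball $P_m\subset Q_m$. We make these choices
recursively. Given $P_m$, let $Q_{m+1}$ be a concentric ball of at most half its
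radius, so small that $J(Q_{m+1},P_m^c)\le2^{-m}$. The sum $u=\sum_mu_m$ is finite
except at one point, where we redefine it to be $0$. Away from that point,
\begin{equation}\label{eq:trunc}
u_m=\min\{L_m,\,(u-L_1-\dots-L_{m-1})_+\}.
\end{equation}
The same formula expresses $u_m^*$ in terms of $u^*$. Truncation does not
increase $E$, so $E(u^*)\ge E(u_m^*)\ge m$ for every $m$. Thus $E(u^*)=\infty$.

Now suppose that $u(x)\ge u(y)+2$. By \eqref{eq:trunc}, all the differences
$u_m(x)-u_m(y)$ are nonnegative integers. Either one of them is at least $2$, or
two of them, with indices $m<m'$, are equal to $1$. In the second case
$y\notin P_m$ and $x\in Q_{m'}\subset Q_{m+1}$. Hence
\[
E(u)\le\sum_m\big(E(u_m)+J(Q_{m+1},P_m^c)\big)\le2 .
\]
For general $\delta$ we use the function $\delta u$. \qed

\section{The remaining case, $N=p=1$}

Lemma \ref{lem:shells} gives nothing when $p=1$. On the line we can replace it by
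the following case of the rearrangement theorem of Antonucci, Gobbino,
Migliorini and Picenni.

\begin{thm}[\cite{AGMP}]\label{thm:agmp}
Let $v$ be a measurable function on a bounded interval $\Omega$, taking finitely
many values, all of them integers. Then the integral of $|x-y|^{-2}$ over
$\{(x,y)\in\Omega^2:\ |v(x)-v(y)|\ge2\}$ does not increase when $v$ is replaced by
its monotone rearrangement on $\Omega$.
\end{thm}

\noindent\textit{Proof of Theorem \ref{thm:general} for $N=p=1$, and of
Theorem \ref{thm:main}(iv).}
We return to an arbitrary separation and to the notation of
Section \ref{sec:reduction}. Here $\varphi(r,R)=(R-r)^{-1}+(R+r)^{-1}$, so
\eqref{eq:Estar} gives
\begin{equation}\label{eq:oned}
E(u^*)\le4\int_{\mathcal I}\frac{dr}{b(r)}\,.
\end{equation}
Put $r_{-1}=0$ and $A(0)=\emptyset$, and let
\[
\ell_k=r_{k+1}-r_{k-1},\qquad\beta_k=\inf_{W_k}b .
\]
By \eqref{eq:blowup} and \eqref{eq:TE} we have $\beta_k>0$. There are two kinds
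of windows.

\medskip
\textit{Case (i). The windows with $\ell_k\ge4\beta_k$.}
On $W_k$ we have $b(r)\ge\max\{\beta_k,r_{k+1}-r\}$, by \eqref{eq:window}.
Therefore
\begin{equation}\label{eq:log}
\int_{W_k}\frac{dr}{b(r)}\le1+\log\frac{\ell_k}{\beta_k}\le2\log\frac{\ell_k}{\beta_k}\,.
\end{equation}
Take finitely many such indices $k_1<\dots<k_m$, all congruent modulo $3$. Choose
$\rho_i\in W_{k_i}$ with $b(\rho_i)\le2\beta_{k_i}$. Write $A_i=A(\rho_i)$,
$U_i=U(\rho_i)$ and $R_i=R(\rho_i)$, and let $U_0=\emptyset$ and $R_0=0$. By
\eqref{eq:window},
\begin{equation}\label{eq:spaced}
R_{i-1}\le r_{k_i-1}\qquad\text{and}\qquad R_i\ge r_{k_i+1}.
\end{equation}
Ignoring null sets, we have $A_1\subset U_1\subset A_2\subset\dots\subset U_m$.
Let $v=\sum_i(\chi_{A_i}+\chi_{U_i})$.

We claim that $v(x)\ge v(y)+2$ implies $u(x)\succ u(y)$. Indeed, either
$x\in A_i$ and $y\notin U_i$ for some $i$, or $x\in U_{i-1}$ and $y\notin A_i$ for
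some $i\ge2$. In the first case we apply \eqref{eq:sep} at the radius $\rho_i$.
In the second case we apply it at the radius $r_{k_i-1}$. This is legitimate
because \eqref{eq:nest} gives $U_{i-1}\subset A(r_{k_i-1})$ and
$U(r_{k_i-1})\subset A_i$.

Apply Theorem \ref{thm:agmp} to $v$ on $(-L,L)$ and let $L\to\infty$. After
rearrangement, the level set $A_i\setminus U_{i-1}$ becomes an interval whose
length tends to $2(\rho_i-R_{i-1})$. Next to it is an interval, of length tending
to $2b(\rho_i)$, on which the function is smaller by $1$. Beyond that is an
interval, of length tending to $\infty$, on which it is smaller by at least $2$.
Using also \eqref{eq:spaced}, we find that
\begin{align*}
E(u)&\ge\sum_i\int_0^{2(\rho_i-R_{i-1})}\int_{2b(\rho_i)}^\infty\frac{dt\,ds}{(s+t)^2}
=\sum_i\log\frac{R_i-R_{i-1}}{b(\rho_i)}\\
&\ge\sum_i\log\frac{\ell_{k_i}}{2\beta_{k_i}}
\ge\frac12\sum_i\log\frac{\ell_{k_i}}{\beta_{k_i}}\,.
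\end{align*}
There are three residue classes. So, by \eqref{eq:log}, the windows of this kind
contribute at most $12E(u)$ to $\int dr/b$.

\medskip
\textit{Case (ii). The windows with $\ell_k<4\beta_k$.}
For $t>0$ let $f(t)$ be the measure of the set of those $y$ for which neither
$t\succ u(y)$ nor $u(y)\succ t$. The integral of $|x-y|^{-2}\,dy$ over the
complement of a set of measure $f$ is at least $4/f$, the extreme case being an
interval centred at $x$. Hence, by equimeasurability,
\begin{equation}\label{eq:bathtub}
2E(u)\ge\int_{\{u>0\}}\frac{4\,dx}{f(u(x))}=\int_{\{r>0:\,a(r)>0\}}\frac{8\,dr}{f(a(r))}\,.
\end{equation}
Let $r\in W_k$ with $r>r_k$. If $k\ge1$ then $r>R(r_{k-1})$, and so
$a(r_{k-1})\succ a(r)$. Thus $u(y)\succ a(r)$ for every $y\in A(r_{k-1})$, and this
holds trivially when $k=0$. The set which defines $f(a(r))$ is therefore
contained in $U(r)\setminus A(r_{k-1})$, so that
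\[
f(a(r))\le2\big(R(r)-r_{k-1}\big)\le2\big(b(r)+\ell_k\big)\le10\,b(r).
\]
By \eqref{eq:bathtub}, the windows of this kind contribute at most $\frac52E(u)$
to $\int dr/b$.

\medskip
We add the two cases, let $r_0\to0$ and use \eqref{eq:oned}. This gives
$E(u^*)\le4(12+\frac52)E(u)=58E(u)$, which completes the proofs of
Theorems \ref{thm:main} and \ref{thm:general}. \qed

\end{document}
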